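\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbf W}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\oP}{o_{\mathbb P}}
\newcommand{\aP}{\asymp_{\mathbb P}}
\newcommand{\ii}{\mathrm i}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}

\title{Minimax wavelet estimation of scaling exponents\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

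\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine how well the scaling exponents $h_1\le\dots\le h_r$ of a hidden $r$-variate fractional process can be estimated from $n$ noisy $p$-variate measurements with unknown coordinates. For operator fractional Brownian motion in serially independent noise and $p=o(n^{4h_q+2})$, the minimax rate for $h_q$ is $n^{-1/2}+p^{1/(4h_q+2)}/n$, capped at $1/\log n$. Estimation is impossible when $p/n^{4h_q+2}\to\infty$. We also find the exact rate for noise with any range of dependence up to $n/8$. We construct estimators that attain these rates without knowledge of the exponents, and prove central limit theorems for all multiplicities of the exponents. A simpler version of the method applies under the general wavelet-domain assumptions of Abry, Boniece, Didier and Wendt. It is asymptotically Gaussian without their conditions on multiplicities and gaps, and over a larger range of scales.
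\end{abstract}

\section{Introduction}

The \emph{wavelet random matrix} of a $p$-variate series $Y(1),\dots,Y(n)$ at the dyadic scale $a2^j$ is the sample second moment
\begin{equation}\label{e:W}
\W(a2^j)=\frac1{n_{a,j}}\sum_{i=1}^{n_{a,j}}D(a2^j,i)D(a2^j,i)^*
\end{equation}
of its $n_{a,j}\sim n/(a2^j)$ wavelet coefficient vectors, where $^*$ is the transpose. Suppose that
\begin{equation}\label{e:model}
Y(t)=PX(t)+Z(t).
\end{equation}
In \eqref{e:model}, $X$ is a fractional process of fixed dimension $r$ with scaling exponents $h_1\le\dots\le h_r$, the $p\times r$ matrix $P$ is unknown, and $Z$ is noise.

Abry, Boniece, Didier and Wendt (2023), henceforth ABDW, estimate the exponents by regressing the logarithms of the $r$ largest eigenvalues of \eqref{e:W} on $j$. Their main result (Theorem 3.2 there) gives a Gaussian limit at rate $\sqrt{n/a}$ when
\begin{equation}\label{e:old}
\frac{pa}{n}\to c<\infty,\qquad \frac n{a^{2\varpi+1}}\to0,\qquad
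\varpi=\min\Big\{\min_{h_q>h_{q-1}}(h_q-h_{q-1}),\ \beta,\ \frac{2h_1+1}4\Big\}.
\end{equation}
Here $a^{-\beta}$ is the order of the wavelet-domain bias of $X$. The exponents must also be all distinct, or all equal with distinct limiting eigenvalues. For $h_1<1$, \eqref{e:old} forces $p=o(n^{3/5})$ and $\sqrt{a/n}\gg n^{-3/10}$. When two exponents differ by $0.1$, it forces $p=o(n^{1/6})$ and $\sqrt{a/n}\gg n^{-1/12}$.

In this paper, we find the optimal rate and the optimal range of dimensions. Let $X$ be an operator fractional Brownian motion (ofBm), and let the noise, which may be non-Gaussian and correlated between rows, have range of dependence $\ell\le n/8$. If $p=o(n^{4h_q+2})$, then the minimax rate for $h_q$ is
\begin{equation}\label{e:rate}
\min\Big\{\sqrt{\frac\ell n},\ n^{-\frac{2h_q+1}{4h_q+3}}\Big\}+\frac{p^{1/(4h_q+2)}}{n},
\end{equation}
or $1/\log n$ if that is smaller. If $p/n^{4h_q+2}\to\infty$, then $h_q$ cannot be estimated (Theorems \ref{t:upper} and \ref{t:lower}). For bounded $\ell$, the rate $n^{-1/2}$ thus persists up to $p=n^{2h_q+1}$. At that dimension the eigenvalue regression is already inconsistent (Remark \ref{r:fail}), so a different estimator is needed. We prove central limit theorems for all multiplicities, including one at the minimax rate (Theorem \ref{t:clt}). In the general framework of ABDW, where $X$ need not be Gaussian or exactly self-similar, we remove the conditions on multiplicities and replace $\varpi$ by $\min\{\beta,h_1+1/2\}$. Under a mild additional condition, it becomes $\min\{\beta,2h_1+1\}$ (Theorem \ref{t:general}).

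Wavelet eigenanalysis originates in Abry and Didier (2018a, 2018b), for fixed dimension and no noise. Lucas et al.\ (2023) give a bias-corrected version in that setting. The eigenvalue theory for \eqref{e:model} is developed in Abry et al.\ (2024a) under $pa/n=O(1)$, and Abry et al.\ (2024b) treat a growing number of fractional components. Ammon et al.\ (2026) study principal components and the number of factors in models with pervasive long-memory factors. Optimal rates for a Hurst exponent in noise were obtained for univariate high-frequency data by Gloter and Hoffmann (2007) and Szymanski (2022). Rates like the second term in the minimum in \eqref{e:rate} are familiar from semiparametric memory estimation (Giraitis et al.\ 1997). We are not aware of an earlier minimax result for the exponents in \eqref{e:model} with growing $p$.

The last term in \eqref{e:rate} has a simple origin. Take the inner product of a wavelet coefficient at scale $a$ with one at a scale of order $n$. Component $q$ contributes about $(na)^{h_q+1/2}$, and the product of the noise terms contributes about $\sqrt p$. Scales $a\ge p^{1/(2h_q+1)}/n$ are therefore usable, and scale $a$ supplies about $n/a$ coefficients. From these inner products we form $r\times r$ matrices. Their minors are smooth functions of the data and behave like finite sums of exponentials in $j$, whose leading term we extract by a variant of Prony's classical method.

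Several ingredients have precedents. Projections on preliminary weights appear in Fan and Liao (2019), and temporal weighting for weak factors in Lyu and Yuan (2025). Noise is removed by products of separate subsamples in Yata and Aoshima (2010), and by lagged products in Lam and Yao (2012). Dilated filters go back to Istas and Lang (1997). Our lower bound adapts the coupling strategy of Gloter and Hoffmann (2007), and our confidence intervals use the group $t$-statistic of Ibragimov and M\"uller (2010).

Section \ref{s:frame} sets out the assumptions, Section \ref{s:main} contains the estimators and theorems, and Section \ref{s:concl} lists what remains open. The appendices contain the proofs.

\section{Framework and notation}\label{s:frame}

We write $\|\cdot\|$ for the operator norm, $|\cdot|$ for the Euclidean or Frobenius norm, and $s_k(M)$ for the $k$th largest singular value. The matrix of $k\times k$ minors of $M$ is $\wedge^kM=(\det M_{II'})_{I,I'}$. Recall that
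\[
\wedge^k(MM')=\wedge^kM\wedge^kM',\qquad \|\wedge^kM\|=s_1(M)\cdots s_k(M).
\]
The lower right $k\times k$ block of $M$ is $M[k]$. The relation $x_n\aP y_n$ means that $x_n/y_n$ and $y_n/x_n$ are $\OP(1)$.

As in ABDW, the scaling matrix of $X$ is diagonalizable with real eigenvalues. Absorbing its eigenvectors into $P$, we take it to be $H=\diag(h_1,\dots,h_r)$. Put
\[
h=(h_1,\dots,h_r),\qquad\gamma_q=2h_q+1,\qquad \Lambda_k=h_{r-k+1}+\dots+h_r,\qquad d=3^r,\qquad J=2d+1 .
\]
We call $k$ a \emph{break} if $k\in\{0,r\}$ or $h_{r-k}<h_{r-k+1}$. The octave $j$ runs over $0,\dots,J$, and $a$ is a power of two. The constants $r$, $K\ge2$ and $\delta\in(0,1/2)$ are fixed, and $p\ge r$.

\subsection{Wavelet analysis}\label{s:wav}

In \eqref{e:W}, we use the orthonormal wavelet transform of ABDW. The matrices $\W_X$ and $\W_Z$ are formed in the same way from $X$ and $Z$, and $\W_{X,Z}$ is the $r\times p$ cross moment.

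The optimal estimators use other filters. For an integer $m\ge4$, let
\[
\psi=6^{-1/2}\big(1_{(0,1]}-2\cdot1_{(m,m+1]}+1_{(2m,2m+1]}\big),\qquad L=2^J(2m+4).
\]
We fix $m$ large enough, depending only on $(r,K,\delta)$; see Lemma \ref{l:ofbm}. Let $N=\lfloor n/(4La)\rfloor$. For $\alpha=1,2$ and windows $i=0,\dots,N-1$, define
\begin{equation}\label{e:D}
D_{j,\alpha}(i)=a^{-1/2}\sum_{t\in\mathbb Z}\psi(t/a-2\alpha+2)\,Y(Lai+2^jt).
\end{equation}
Let $b=\lfloor n/(4r+8m)\rfloor$, $t_1=\lfloor3n/8\rfloor$ and $t_2=\lfloor3n/4\rfloor$. Let $U_\alpha$ be the $p\times r$ matrix with columns
\[
b^{-1/2}\sum_{t\in\mathbb Z}\psi(t/b-i)\,Y(t_\alpha+t),\qquad i=0,\dots,r-1.
\]
The \emph{cross-scale wavelet matrices} are
\begin{equation}\label{e:M}
M_j=U_1^*\Big(\frac1N\sum_{i=0}^{N-1}D_{j,1}(i)D_{j,2}(i)^*\Big)U_2 .
\end{equation}

All these filters have unit Euclidean norm. The observations entering \eqref{e:D}, $U_1$ and $U_2$ lie in three subintervals of $[1,n]$ that are more than $n/8$ apart. Different windows are more than $a$ apart, and so are the supports of $D_{j,1}(i)$ and $D_{j,2}(i)$. A superscript $X$ or $Z$ means that the filter is applied to that process.

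\subsection{Assumptions}

\noindent{\sc Assumption (B1)}: The eigenvalues of $A=P^*P$ lie in $[1/K,K]$.

\medskip
\noindent{\sc Assumption (B2)}: $H$ is fixed, $h_1>-1/2$, $a\to\infty$ and $n/a\to\infty$. For some $\beta>0$, some positive definite $B$ and some centered jointly Gaussian matrices $\mathcal G_j$, the matrices $\widehat B_j=2^{-j}a^{-H-1/2}\W_X(a2^j)a^{-H-1/2}$ satisfy
\[
\sqrt{n/a}\,(\widehat B_j-\E\widehat B_j)_j\xrightarrow{d}(\mathcal G_j)_j,\qquad
\E\widehat B_j=B_j+O(a^{-\beta}),\qquad B_j=2^{jH}B2^{jH}.
\]

\noindent{\sc Assumption (B3)}: The exponents lie in $[\delta,1-\delta]$, and each gap $h_{q+1}-h_q$ is either zero or at least $\delta$. The process $X$ is centered Gaussian, with
\[
\E X(s)X(t)^*=\int_{\mathbb R}(e^{\ii s\omega}-1)(e^{-\ii t\omega}-1)f(\omega)\,d\omega,\qquad
f(\omega)=\overline{f(-\omega)}=\omega^{-H-1/2}\,\Gamma\,\omega^{-H-1/2}\quad(\omega>0),
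\]
where $\Gamma$ is Hermitian with eigenvalues in $[1/K,K]$.

\medskip
\noindent{\sc Assumption (B4)}: $Z=Z'+Z''$, where $\E|Z''(t)|^2\le n^{-20}$. The process $Z'$ is independent of $X$, centered, strictly stationary and $(\ell-1)$-dependent, with $1\le\ell\le n/8$. The vector $\mathbf z$ obtained by stacking $Z'(1),\dots,Z'(n)$ satisfies
\begin{equation}\label{e:noise}
\|\E\mathbf z\mathbf z^*\|\le K,\qquad \Var(\mathbf z^*\Omega\mathbf z)\le K|\Omega|^2\quad\text{for every deterministic }\Omega.
\end{equation}

Assumption (B1) weakens (A5) of ABDW, since it requires no convergence. Assumption (B2) is their (A3) for $J+1$ consecutive octaves, together with the entrywise scaling relation of their Example 2.1. That relation is automatic when the rescaled wavelet variance converges along all dyadic scales. Assumption (B3) describes an ofBm (Didier and Pipiras 2011), possibly with correlated components and not time reversible.

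We denote by $\mathcal M$ the class of models satisfying (B1), (B3) and (B4). Unless we say otherwise, results for $\mathcal M$ hold along arbitrary sequences of models, so that $p,\ell,h,\Gamma,P$ and the law of $Z$ may all depend on $n$.

\begin{example}\label{ex:noise}
Let $Z(t)=\sum_{k\ge0}\Psi_k\varepsilon(t-k)$, where the $\Psi_k$ are $p\times p$ and all entries of the $\varepsilon(t)$ are i.i.d.\ and centered with a finite fourth moment. If $\sum_k\|\Psi_k\|$ is bounded, the variance formula for quadratic forms in independent variables gives \eqref{e:noise} for every truncation of the series, with $K$ large. Hence (B4) holds with $\ell=1$ for serially independent noise, and with bounded $\ell$ for moving averages of bounded order. If $\|\Psi_k\|$ decays geometrically and $p\le n^6$, it holds with $\ell=O(\log n)$. This includes independent copies of a causal ARMA process, as in ABDW.
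\end{example}

\section{Main results}\label{s:main}

Our estimators start from a pilot estimate $\check h$ and, for each $k$, from a sequence $y=(y_0,\dots,y_J)$ in a Euclidean space whose leading term grows like $4^{j\Lambda_k}$. Let $S$ be the shift, $(Sy)_j=y_{j+1}$. Let $\mathcal N_k$ be the set of $\nu\in\{0,1,2\}^r$ with sum $2k$, other than $(0,\dots,0,2,\dots,2)$. Put $\check\lambda=4^{\check h_{r-k+1}+\dots+\check h_r}$.

\begin{definition}\label{d:fit}
Let $(\widehat x,\widehat Q)$ minimize $|(S-x)Q(S)y|$, computed from all available entries, over $x\in[\check\lambda/2,2\check\lambda]$ and over one of two sets of polynomials.
\begin{itemize}
\item[(i)] In the \emph{wide fit}, $Q$ is monic of degree $d$ with roots in $[0,2^{-\delta/2}\check\lambda]$. Set $\widehat\Lambda_k=\log_4\widehat x$, $\widehat\Lambda_0=0$ and $\widehat h_q=\widehat\Lambda_{r-q+1}-\widehat\Lambda_{r-q}$.
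\item[(ii)] In the \emph{narrow fit}, $Q(z)=\prod_{\nu\in\mathcal N_k}(z-u_\nu)$ with real $u_\nu$ such that $|u_\nu-2^{\nu\cdot\check h}|\le(\log n)^{-1/2}$. Set $\widetilde\Lambda_0=0$ and
\[
\widetilde\Lambda_k=\log_4\frac{|(\widehat Q(S)^2y)_1|}{|(\widehat Q(S)^2y)_0|}.
\]
Declare $k$ a break if $k\in\{0,r\}$ or $\check h_{r-k+1}-\check h_{r-k}>(\log n)^{-1/2}$. For consecutive declared breaks $k'<r-q+1\le k$, set $\widetilde h_q=(\widetilde\Lambda_k-\widetilde\Lambda_{k'})/(k-k')$.
\end{itemize}
\end{definition}

Minimizers are chosen measurably, and an estimator is set to zero when its formula is undefined. To describe the limit laws, define for each break $k\ge1$ the weights $w_j^{(k)}$ by
\begin{equation}\label{e:w}
\sum_{j=0}^Jw^{(k)}_jz^j=(z-1)\prod_{\nu\in\mathcal N_k}\Big(\frac{z-x_\nu}{1-x_\nu}\Big)^2,\qquad x_\nu=2^{\nu\cdot h-2\Lambda_k}.
\end{equation}
Like regression weights, they satisfy $\sum_jw_j^{(k)}=0$ and $\sum_jjw_j^{(k)}=1$. For consecutive breaks $k'<r-q+1\le k$, let
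\begin{equation}\label{e:limit}
\mathcal Z_q=\frac{\zeta_k-\zeta_{k'}}{k-k'},\qquad
\zeta_k=\frac1{\log4}\sum_{j=0}^Jw_j^{(k)}\tr\big(B_j[k]^{-1}\mathcal G_j[k]\big),\qquad\zeta_0=0 .
\end{equation}
The vector $\mathcal Z$ is centered Gaussian, and its law depends on neither $P$ nor the noise.

The first theorem concerns the framework of ABDW.

\begin{theorem}\label{t:general}
Assume (B1), (B2) and, for each $j$,
\begin{equation}\label{e:cond}
a^{-\beta}+a^{-\gamma_1/2}\|a^{-H-1/2}\W_{X,Z}(a2^j)P\|+a^{-\gamma_1}\|\W_Z(a2^j)\|=\oP\big(\sqrt{a/n}\big).
\end{equation}
Apply the narrow fit with $2\check h_q+1=\log_as_{r-q+1}(\W(a))$, and with $y_j$ the $k$th elementary symmetric function of the $r$ largest eigenvalues of $2^{-j}\W(a2^j)$. Then, for all multiplicities of the exponents,
\[
\sqrt{n/a}\,(\widetilde h-h)\xrightarrow{d}\mathcal Z .
\]
\end{theorem}

\begin{remark}
Under (A2) of ABDW, both norms in \eqref{e:cond} are $\OP(1)$. It then suffices that $n/a^{2\varpi+1}\to0$ with $\varpi=\min\{\beta,h_1+1/2\}$, which is implied by \eqref{e:old}. Suppose also that $Z$ is centered and independent of $X$, and that its space-time covariance matrix has bounded norm. Conditioning on $X$ and using orthonormality of the filters shows that the first norm is $\OP(\sqrt{a/n})$. Then $\varpi=\min\{\beta,2h_1+1\}$ suffices. The exponent $2h_1+1$ matches the lower bound in Theorem \ref{t:lower} for $\ell=\lfloor n/8\rfloor$.
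\end{remark}

We now turn to the class $\mathcal M$. Define the \emph{critical scale} and the rate
\begin{equation}\label{e:aq}
a_q=\max\Big\{\min\{\ell,n^{1/(2\gamma_q+1)}\},\ \frac{p^{1/\gamma_q}}n\Big\},\qquad
\rho_q=\min\Big\{\sqrt{\frac{a_q}n},\ \frac1{\log n}\Big\}.
\end{equation}
The quantity $\sqrt{a_q/n}$ has the order \eqref{e:rate}.

\begin{definition}\label{d:cross}
The \emph{cross-scale estimators} $\widehat h_q(a)$ and $\widetilde h_q(a)$ are given by Definition \ref{d:fit} with
\[
2\check h_q+1=\log_ns_{r-q+1}(U_1^*U_2),\qquad y_j=\wedge^kM_j .
\]
Let $\widehat a_q$ be $a_q$ evaluated at $\check h_q$ and rounded up to a power of two. Set $h_q^\circ=\widehat h_q(\widehat a_q)$ if $\widehat a_q\le n/\log^2n$, and $h_q^\circ=\check h_q$ otherwise.
\end{definition}

These estimators use only the data and the class parameters $r,K,\delta,\ell$.

\begin{theorem}\label{t:upper}
Fix $q$. Along every sequence of models in $\mathcal M$ with $p=o(n^{4h_q+2})$,
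\[
h^\circ_q-h_q=\OP(\rho_q).
\]
\end{theorem}

The exponents below $h_q$ need not be estimable in Theorem \ref{t:upper}. The next result shows that both the rate and the range of $p$ are optimal.

\begin{theorem}\label{t:lower}
Fix $q$ and an ordered vector $h\in(\delta,1-\delta)^r$ whose nonzero gaps exceed $\delta$. Let $h^\epsilon$ be obtained by subtracting $\epsilon$ from each entry equal to $h_q$. Suppose that either
\begin{itemize}
\item[(i)] $p\le n^{4h_q+2}$ and $\epsilon=c\rho_q$, where $c=c(h,\delta)>0$ is small enough; or
\item[(ii)] $p/n^{4h_q+2}\to\infty$, and $\epsilon>0$ is fixed and small enough.
\end{itemize}
Then, for all large $n$, every estimator of the $q$th exponent errs by at least $\epsilon/2$ with probability at least $1/4$ in some Gaussian model of $\mathcal M$ with exponents $h$ or $h^\epsilon$.
\end{theorem}

In case (i) we have $\epsilon\le c/\log n$, so $\rho_q$ has the same order at $h$ and at $h^\epsilon$. The last theorem gives the limit distributions.

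\begin{theorem}\label{t:clt}
Consider a sequence of models in $\mathcal M$ with $p=o(n^{4h_1+2})$.
\begin{itemize}
\item[(i)] Let the law of $X$ be fixed, and let $a$ be deterministic with $a/a_1\to\infty$ and $a/n\to0$. Then $\sqrt N(\widetilde h(a)-h)\xrightarrow{d}\mathcal Z$, where $B_j$ and $\mathcal G_j$ in \eqref{e:limit} are the limits from Lemma \ref{l:ofbm}.
\item[(ii)] Fix $q$, and let $a$ be deterministic with $a\ge\ell$ and $a\asymp a_q$. If $Z''=0$ and $\ell\le n^{1/7}$, one may instead take $a=\widehat a_q$. Then there are random $\sigma_n\aP1$ such that
\[
\sqrt N\,(\widetilde h_q(a)-h_q)/\sigma_n\xrightarrow{d}\mathcal N(0,1).
\]
Moreover, fix $k_0\ge2$, and compute $\widetilde h_q(a)$ from each of $k_0$ consecutive groups of $\lfloor N/k_0\rfloor$ windows, with the same $U_1,U_2$. If $\bar h$ and $\bar s$ are the mean and sample standard deviation of these estimates, then $\sqrt{k_0}(\bar h-h_q)/\bar s$ converges to Student's law with $k_0-1$ degrees of freedom.
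\end{itemize}
\end{theorem}

When $a_q\le n/\log^2n$, part (ii) gives asymptotically exact confidence intervals whose length has the minimax order. For example, suppose the noise is serially independent and $p\le n^{2h_1+1}$. Then every exponent has a Gaussian limit at rate $\sqrt n$ after standardization, whatever the multiplicities.

\begin{remark}\label{r:fail}
The eigenvalue regression cannot reach this range of $p$. Assume (B1), (B2), $h_q>0$ and $p\ge n^{2h_q+1}$, and let $Z$ be standard Gaussian white noise. The $p\times n_{a,j}$ matrix of noise coefficients is standard Gaussian, so all its singular values are $\sqrt p(1+\oP(1))$ (Vershynin 2018, Section 4.6). Components $1,\dots,q$ of $X$ add a matrix of squared norm $\OP(na^{2h_q})=\oP(p)$. The other components add a matrix of rank at most $r-q$. By Weyl's inequalities,
\[
s_{r-q+1}(\W(a2^j))=\frac{pa2^j}n(1+\oP(1)).
\]
The estimator of ABDW is $\frac12(\sum_jw_j\log_2s_{r-q+1}(\W(a2^j))-1)$, with $\sum_jw_j=0$ and $\sum_jjw_j=1$. It therefore tends to $0$ in probability, and not to $h_q$.
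\end{remark}

\section{Conclusion and open problems}\label{s:concl}

We have identified the minimax rate for each scaling exponent in \eqref{e:model} as a function of the sample size, the dimension and the range of dependence of the noise. The optimal rate comes from combining two widely separated scales. Working with minors removes the restrictions on multiplicities and the bias caused by neighboring exponents.

Several questions remain. (i) Our results are asymptotic and make no claim about finite samples. The number of octaves $2\cdot3^r+2$ was chosen for convenience, and it makes the constants very large. Efficient constants and a practical version of the method are open. (ii) The dimension $r$ is fixed and known, and we do not treat nonzero gaps that shrink with $n$. (iii) The minimax theorems assume that the noise is nearly independent at distance $n/8$. We do not know the exact rate, for all $p$, over all stationary noises with bounded spectral density.

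\appendix
\section{Proofs}

The letters $c,C$ denote positive constants that do not depend on $n$ or on the model in $\mathcal M$. Under (B2), $\delta$ is any positive lower bound for the nonzero gaps. Given $k$, put $\lambda=4^{\Lambda_k}$ and $\kappa_k=2\Lambda_k+k$. For a $k$-subset $I$ of $\{1,\dots,r\}$, write $h_I=\sum_{i\in I}h_i$, and let $\T=\{I:h_I=\Lambda_k\}$. Every other $k$-subset has $h_I\le\Lambda_k-\delta$. If $k$ is a break, the only member of $\T$ is $\{r-k+1,\dots,r\}$.

\begin{proof}[Proof of Theorem \ref{t:general}]
In this proof, $N=n/a$. Let $\Pi=PA^{-1}P^*$, and let $\mathbf D$ be the $p\times n_{a,j}$ matrix of wavelet coefficients. Then
\[
\mathbf D^*\mathbf D=\mathbf D^*\Pi\mathbf D+(\mathbf D^Z)^*(I-\Pi)\mathbf D^Z .
\]
By Weyl's inequality, the $r$ largest eigenvalues of $\W$ and of $\Pi\W\Pi$ differ by at most $\|\W_Z\|$. Since $\Pi\mathbf D=P(\mathbf D^X+A^{-1}P^*\mathbf D^Z)$, condition \eqref{e:cond} gives
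\[
2^{-j}\Pi\W(a2^j)\Pi=Pa^{H+1/2}T_ja^{H+1/2}P^*,\qquad T_j=\widehat B_j+\oP(N^{-1/2}).
\]
Thus $\sqrt N(T_j-B_j)_j\xrightarrow{d}(\mathcal G_j)_j$. The matrices $A$ and $B_j$ are well conditioned, so the nonzero eigenvalues of $\Pi\W\Pi$ have the exact orders $a^{\gamma_1},\dots,a^{\gamma_r}$. By \eqref{e:cond}, passing to $\W$ multiplies each by $1+\oP(N^{-1/2})$. Also $\log a\asymp\log n$ by \eqref{e:cond}. Hence $\check h-h=\OP(1/\log n)$, and the declared breaks are correct with probability tending to one.

The $k$th elementary symmetric function of the eigenvalues is the trace of $\wedge^k$. Therefore
\[
a^{-\kappa_k}y_j=\sum_{I,I'}a^{h_I+h_{I'}-2\Lambda_k}\det A_{I'I}\,\det(T_j)_{II'}+\oP(N^{-1/2}).
\]
We have $\det(B_j)_{II'}=2^{j(h_I+h_{I'})}\det B_{II'}$. For a break $k\ge1$, the sequence thus has the form \eqref{e:form} of Lemma \ref{l:fit}, with
\[
C_*=\det A[k]\det B[k],\qquad
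\varepsilon_j=\det A[k]\,\big(\det T_j[k]-\det B_j[k]\big)+\oP(N^{-1/2}).
\]
Here we used that all other pairs $(I,I')$ have coefficients $O(a^{-\delta})$. Differentiating the determinant gives
\[
\frac{\varepsilon_j}{\lambda^jC_*}=\tr\big(B_j[k]^{-1}(T_j-B_j)[k]\big)+\oP(N^{-1/2}).
\]
Lemma \ref{l:fit}(ii), applied at all breaks, yields \eqref{e:limit}.
\end{proof}

For the cross-scale estimators, define
\begin{equation}\label{e:eta}
\eta_{j,\alpha}(i)=a^{-H-1/2}D^X_{j,\alpha}(i),\qquad
\widehat B_j=\frac1N\sum_i\eta_{j,1}(i)\eta_{j,2}(i)^*,\qquad
\Xi_\alpha=n^{-H-1/2}U_\alpha^X .
\end{equation}
Put $B_j=\E\widehat B_j$, $B=B_0$ and $T^0_j=\diag(B_j,0_{r\times r})$. Lemma \ref{l:ofbm} describes these objects. Let $\U=\sigma(\Xi_1,\Xi_2,U_1^{Z'},U_2^{Z'})$ and $\F=\U\vee\sigma(X)$. The values of $Z'$ that enter \eqref{e:D} are independent of $\F$. The following proposition is the main step for Theorems \ref{t:upper} and \ref{t:clt}.

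\begin{proposition}\label{p:main}
Fix $q$, put $k=r-q+1$ and $\gamma=\gamma_q$, and consider models in $\mathcal M$ with $p=o(n^{2\gamma})$.
\begin{itemize}
\item[(i)] $\check h_q-h_q=\OP(1/\log n)$.
\item[(ii)] Let $a$ be deterministic, with $N\to\infty$ and
\begin{equation}\label{e:tau}
\tau^2:=1+pn^{-\gamma}+1_{\{a<\ell\}}\sqrt N=O(a^\gamma).
\end{equation}
Then there are $2r\times2r$ matrices $T_j=T_j^0+\OP(N^{-1/2})$, with upper left block $\widehat B_j$, such that
\begin{equation}\label{e:fact}
(na)^{-\kappa_k}\wedge^kM_j=R_1(\wedge^kT_j)R_2^*+\OP(1/n).
\end{equation}
The matrices $R_\alpha$ are $\U$-measurable, are $\OP(1)$, and do not depend on $j$. Their columns indexed by $\T$ form a matrix with least singular value $\aP1$. Their other columns are $\OP(a^{-\delta}+\tau a^{-\gamma/2})$.
\end{itemize}
\end{proposition}

\begin{proof}
The hypotheses remain true when $q$ is increased. We first assume $Z''=0$.

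\emph{Step 1: the coarse scale.} Let $\bar H=\diag(\max\{h_i,h_q\})$ and $\Theta_\alpha=\Xi_\alpha^*n^{\bar H+1/2}$. Then $U_\alpha=\widetilde U_\alpha\Theta_\alpha^*$, where
\[
\widetilde U_\alpha=Pn^{H-\bar H}+U_\alpha^Z\,\Xi_\alpha^{-1}n^{-\bar H-1/2}.
\]
Here $n^{H-\bar H}=\Pi+o(1)$, where $\Pi$ now projects on the coordinates with $h_i\ge h_q$. Moreover, $\|\Xi_\alpha^{-1}n^{-\bar H-1/2}\|=\OP(n^{-\gamma/2})$.

Let $\Omega$ be a deterministic $p\times p$ matrix of bounded norm. By \eqref{e:noise} and the independence of $U_1^Z$ and $U_2^Z$,
\[
\E|U^Z_\alpha|^2\le Cp,\qquad \E|P^*\Omega U^Z_\alpha|^2\le C,\qquad \E|(U_1^Z)^*\Omega U_2^Z|^2\le Cp .
\]
Since $\sqrt p=o(n^\gamma)$, it follows that
\begin{equation}\label{e:Ut}
\|\widetilde U_\alpha\|^2=\OP(1+pn^{-\gamma}),\quad
\widetilde U_\alpha^*P=\Pi A+\oP(1),\quad
\widetilde U_1^*\Omega\widetilde U_2=\Pi P^*\Omega P\Pi+\oP(1).
\end{equation}
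Write $n^{-\kappa_k/2}\wedge^k\Theta_\alpha=(\wedge^k\Xi_\alpha^*)\Delta$. The matrix $\Delta$ is diagonal, with entries at most $1$ and equal to $1$ on $\T$. Sets in $\T$ contain only indices with $h_i\ge h_q$. Hence the $\T\times\T$ blocks of $\Delta\wedge^k(\Pi A)$ and of $\Delta\wedge^k(\Pi A\Pi)\Delta$ both equal that of $\wedge^kA$. The eigenvalues of this block are at least $K^{-k}$.

Taking $\Omega=I$ in \eqref{e:Ut} gives $\|\wedge^k(U_1^*U_2)\|\aP n^{\kappa_k}$. The same holds for $k-1$, so $s_k(U_1^*U_2)\aP n^\gamma$. This proves (i).

\emph{Step 2: the factorization.} Put $\theta_{j,\alpha}(i)=\tau^{-1}\widetilde U_\alpha^*D^Z_{j,\alpha}(i)$ and
\[
T_j=\frac1N\sum_i\begin{pmatrix}\eta_{j,1}(i)\\ \theta_{j,1}(i)\end{pmatrix}\begin{pmatrix}\eta_{j,2}(i)\\ \theta_{j,2}(i)\end{pmatrix}^*,\qquad
F_\alpha=\Theta_\alpha\,(\widetilde U_\alpha^*P,\ I_r)\,\diag(a^{H+1/2},\tau I_r).
\]
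Then $M_j=F_1T_jF_2^*$. Thus \eqref{e:fact} holds with no remainder, where
\[
R_\alpha=(\wedge^k\Xi_\alpha^*)\,\Delta\,\big(\wedge^k(\widetilde U_\alpha^*P,\ I_r)\big)\,\Delta',\qquad
\Delta'=a^{-\kappa_k/2}\wedge^k\diag(a^{H+1/2},\tau I_r).
\]
The diagonal entries of $\Delta'$ equal $1$ on $\T$ and are at most $a^{-\delta}$ on the other subsets of $\{1,\dots,r\}$. On a set with $u\ge1$ indices above $r$, the entry is at most $(\tau a^{-\gamma/2})^u$, because $\kappa_{k-u}\le\kappa_k-u\gamma$. Together with Step 1, this proves all the claims about $R_\alpha$.

\emph{Step 3: the fluctuations.} Lemma \ref{l:ofbm} gives $\widehat B_j-B_j=\OP(N^{-1/2})$. For the other blocks, condition on $\F$. The columns of $\widetilde U_\alpha/\tau$ are then fixed, with norms $\OP(1)$. For fixed $(j,\alpha)$, the filters in \eqref{e:D} are orthonormal. Hence each entry of an off-diagonal block is centered, with variance at most
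\[
\OP(1)\,N^{-2}\sum_{i,\alpha}|\eta_{j,\alpha}(i)|^2=\OP(1/N).
\]
Each entry of the lower right block is a quadratic form in $\mathbf z$ whose matrix has Frobenius norm $\OP(N^{-1/2})$. By \eqref{e:noise}, its variance is $\OP(1/N)$. The conditional mean of this block is $\tau^{-2}\widetilde U_1^*\Omega_j\widetilde U_2$, where $\Omega_j=\E D^Z_{j,1}(0)D^Z_{j,2}(0)^*$ has norm at most $K$. If $a\ge\ell$, then $\Omega_j=0$. If $a<\ell$, the mean is $\OP(\tau^{-2})=\OP(N^{-1/2})$ by \eqref{e:Ut}.

\emph{Step 4: the remainder $Z''$.} For large $n$ we have $p\le n^6$. Each $U_\alpha$ and $D_{j,\alpha}(i)$ then has $L^2$ norm $O(n^3)$, and the contribution of $Z''$ to it has $L^2$ norm $O(n^{-19/2})$. So $Z''$ changes $M_j$ and $U_1^*U_2$ by $\oP(1)$. Expanding minors gives
\[
\|\wedge^k(M+E)-\wedge^kM\|\le C\sum_{u<k}\|\wedge^uM\|\,\|E\|^{k-u}.
\]
The case $Z''=0$ bounds $\|\wedge^uM\|$ by $\OP((na)^{\kappa_u})$ for $M=M_j$, and by $\OP(n^{\kappa_u})$ for $M=U_1^*U_2$. Since $\kappa_u\le\kappa_k-1$, both conclusions persist.
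\end{proof}

By \eqref{e:fact} and $B_j=2^{jH}B2^{jH}$, the sequence $(na)^{-\kappa_k}\wedge^kM_j$ has the form \eqref{e:form}. Indeed, writing $R_{\alpha,I}$ for the columns of $R_\alpha$, we may take
\begin{equation}\label{e:Cstar}
\begin{gathered}
C_*=\sum_{I,I'\in\T}\det B_{II'}\,R_{1,I}R_{2,I'}^*,\qquad C_*\lambda^j+g_j=R_1(\wedge^kT_j^0)R_2^*,\\
\varepsilon_j=R_1(\wedge^kT_j-\wedge^kT_j^0)R_2^*+\OP(1/n).
\end{gathered}
\end{equation}
Lemma \ref{l:ofbm}(i) implies $|\det B[k]|\ge c$. The lower bound on the singular values in Proposition \ref{p:main} then gives $|C_*|\aP1$.

\begin{proof}[Proof of Theorem \ref{t:upper}]
Let $a\asymp a_q$ be deterministic and satisfy \eqref{e:tau}. Then $N\to\infty$, since $a_q=o(n)$. Proposition \ref{p:main}(i) applies to $q,\dots,r$. Lemma \ref{l:fit}(i), used for $k=r-q+1$ and for $k=r-q$ if $q<r$, gives
\begin{equation}\label{e:det}
\widehat h_q(a)-h_q=\OP\big(\sqrt{a/n}\big).
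\end{equation}
Since $\check h_q-h_q=\OP(1/\log n)$ and $\log p=O(\log n)$, we have $\widehat a_q\aP a_q$. If $\widehat a_q<\ell$, then $\widehat a_q\ge n^{1/(4\check h_q+3)}\aP n^{1/(2\gamma_q+1)}$. Thus $\tau^2=\OP(a^{\gamma_q})$ at $a=\widehat a_q$.

With probability arbitrarily close to one, $\widehat a_q$ therefore belongs to the set of dyadic $a\in[a_q/C,Ca_q]$ with $\tau^2\le Ca^{\gamma_q}$. This deterministic set has bounded cardinality, so \eqref{e:det} holds at $a=\widehat a_q$. By the definition of $h_q^\circ$, its error is
\[
\OP\big(\min\{\sqrt{\widehat a_q/n},\,1/\log n\}\big)=\OP(\rho_q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
It suffices to construct two mixtures of Gaussian models in $\mathcal M$, with exponents $h$ and $h^\epsilon$, at total variation distance at most $1/2$. Take $r$ disjoint blocks of $p'=\lfloor p/r\rfloor$ coordinates. Place one component of $X$ in each block, and make the blocks independent. Blocks whose exponent is unchanged have the same law under both hypotheses. So it is enough to make the distance at most $1/(2r)$ for one block $vX(t)+Z(t)$, with $X$ scalar and $v\in\mathbb R^{p'}$. Write $h=h_q$ and $\gamma=2h+1$. We use the bound
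\begin{equation}\label{e:TV}
\TV\big(\mathcal N(0,\Sigma_0),\mathcal N(0,\Sigma_1)\big)\le C\,|\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}| .
\end{equation}
It follows from Pinsker's inequality if the norm is at most $1/2$, and is trivial otherwise.

\emph{Step 1: a random direction.} Let $v\sim\mathcal N(0,I/p')$, and let $Z$ be standard Gaussian white noise. When $p\to\infty$, conditioning on $|v|^2\in[1/2,2]$ enforces (B1) and changes the law by $o(1)$, so we may ignore it. Given the path $x=(X(1),\dots,X(n))^*$, the $p'$ rows of the data are i.i.d.\ $\mathcal N(0,I+xx^*/p')$. Call this law $\mathbb Q_x$. By \eqref{e:TV},
\begin{equation}\label{e:Q}
\TV(\mathbb Q_x,\mathbb Q_{x'})\le Cp^{-1/2}(|x|+|x'|)\,|x-x'| .
\end{equation}
In case (ii), take fractional Brownian motions with $\Gamma=1$ and exponents $h$ and $h-\epsilon$. Both have $\E|x|^2\le Cn^\gamma$. Both data laws are thus within $Cn^\gamma/\sqrt p\to0$ of $\mathbb Q_0$. This proves (ii).

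\emph{Step 2: an intermediate process.} In case (i), let $a=a_q\in[1,n]$, which need not be dyadic. Choose a smooth real $\varphi$ supported in $(0,1)$ such that $\int_0^\infty|\widehat\varphi(x)|^2x^{2h}dx=1$. Put
\[
w_0=1,\qquad w_2(s)=(s/a)^{-\epsilon},\qquad w_1=\min\{w_0,w_2\},\qquad
f_u(\omega)=\int_0^\infty|\widehat\varphi(s\omega)|^2s^{2h}w_u(s)^2\,ds .
\]
Let $X_u$ be the Gaussian process with the covariance in (B3) and spectral density $f_u$. Then $f_0=|\omega|^{-\gamma}$ and $f_2=(1+O(\epsilon))a^{2\epsilon}|\omega|^{-\gamma+2\epsilon}$. Since $\epsilon\log n\le c$, both $X_0$ and $X_2$ satisfy (B3), with exponents $h$ and $h-\epsilon$. A change of variables gives
\[
\Big|\frac{f_1(\omega)}{f_0(\omega)}-1\Big|\le2\epsilon\,\Phi(|a\omega|),\qquad
\Phi(y)=\int_y^\infty|\widehat\varphi(x)|^2x^{2h}\log(x/y)\,dx .
\]
The function $\Phi$ grows at most logarithmically at $0$ and decays rapidly at infinity. By Lemma \ref{l:tv} and $a\le n$, the laws on $\{1,\dots,n\}$ satisfy
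\begin{equation}\label{e:01}
\TV(X_0,X_1)\le C\epsilon\sqrt{n/a}\le Cc .
\end{equation}
It remains to pass from $X_1$ to $X_2$. There are two cases, according to the maximum in \eqref{e:aq}.

\emph{Step 3: the case $a=p^{1/\gamma}/n$.} Here $p=(na)^\gamma\to\infty$. Use $v$ and $Z$ from Step 1. Couple $X_1$ and $X_2$ by using the same Gaussian measure in their spectral representations. The triangle inequality in $L^2(ds)$ gives
\[
\E|X_2(t)-X_1(t)|^2\le4\int(\sqrt{f_2}-\sqrt{f_1})^2\,d\omega
\le C\int_0^as^{2h-1}\big((s/a)^{-\epsilon}-1\big)^2ds\le C\epsilon^2a^{2h}.
\]
Both paths have $\E|x|^2\le Cn^\gamma$. By \eqref{e:Q} and the Cauchy--Schwarz inequality, the two data laws are within
\[
C\epsilon\,(n^{\gamma+1}a^{2h}/p)^{1/2}=C\epsilon\sqrt{n/a}\le Cc .
\]
Adding \eqref{e:01} settles this case.

\emph{Step 4: the case $a=\min\{\ell,n^{1/(2\gamma+1)}\}$.} Here $\epsilon a^\gamma\le c$. Use only the first coordinate of the block, with $v$ the corresponding unit vector. Let $V$ be a stationary Gaussian process with spectral density $f_2-f_1\ge0$, and let $Z_0$ be Gaussian white noise of variance $1/2$. Take them independent of each other and of the $X_u$.

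Only scales $s<a$ contribute to $f_2-f_1$. Hence the covariance of $V$ vanishes at lags $|t|\ge a$, and
\[
\E V(0)^2=C\int_0^as^{2h-1}\big((s/a)^{-2\epsilon}-1\big)ds\le C\epsilon a^{2h}.
\]
The covariance matrix of $V$ therefore has norm at most $C\epsilon a^\gamma\le1/2$. So both $Z_0$ and $Z_0+V$ satisfy (B4). We compare the data $X_0+V+Z_0$ with the data
\[
X_2+Z_0\overset d=X_1+V-V(0)+Z_0 .
\]
Replacing $X_1$ by $X_0$ costs at most $Cc$, by \eqref{e:01}. Given $V$ and $Z_0$, removing the constant $V(0)$ then costs at most $C|V(0)|$, by Lemma \ref{l:tv}. The total is at most $Cc+C\sqrt c$, which is below $1/(2r)$ for small $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:clt}]
Proposition \ref{p:main}(i) gives $\check h-h=\OP(1/\log n)$. The declared breaks are therefore correct with probability tending to one, and Lemma \ref{l:fit}(ii) is available.

(i) The assumptions imply $a\to\infty$ and $\tau^2=o(a^{\gamma_q})$ for every $q$. At a break $k\ge1$, the family $\T$ has a single member $I$, and all other columns of $R_\alpha$ are $\oP(1)$. By \eqref{e:Cstar},
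\[
\frac{\langle C_*,\varepsilon_j\rangle}{\lambda^j|C_*|^2}
=\frac{\det\widehat B_j[k]}{\det B_j[k]}-1+\oP(N^{-1/2})
=\tr\big(B_j[k]^{-1}(\widehat B_j-B_j)[k]\big)+\oP(N^{-1/2}).
\]
Lemmas \ref{l:fit}(ii) and \ref{l:ofbm}(iv) give the claim.

(ii) Let $a$ be deterministic, and let $k'<r-q+1\le k$ be consecutive breaks. Since $h_{r-k+1}=h_q$, Proposition \ref{p:main}(ii) applies at $k$, and at $k'$ if $k'\ge1$. Linearize $\wedge^k$ and $\wedge^{k'}$ in \eqref{e:Cstar} and apply Lemma \ref{l:fit}(ii). This gives
\[
\sqrt N(\widetilde h_q-h_q)=V_1+V_2+\oP(1),\qquad
V_1=\sqrt N\sum_j\langle C_j,\widehat B_j-B_j\rangle,\qquad V_2=N^{-1/2}\sum_i\xi_i .
\]
Here $\xi_i$ is a linear combination of entries of $\eta_{j,1}\theta_{j,2}^*$, $\theta_{j,1}\eta_{j,2}^*$ and $\theta_{j,1}\theta_{j,2}^*$ in window $i$, with one family $\theta$ for each of the two breaks. Its coefficients and the $C_j$ are $\U$-measurable, are $\OP(1)$, and do not depend on $i$.

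To bound the $C_j$ from below, evaluate the linearization in the direction $T_j-T_j^0=jT_j^0$. By homogeneity of $\wedge^k$, this replaces $\varepsilon_j$ by $kj(C_*\lambda^j+g_j)$. The double roots in \eqref{e:w} give $\sum_jw_j^{(k)}\lambda^{-j}jg_j=0$. So the linear term of $\widetilde\Lambda_k$ takes the value $k/\log4$, and likewise for $k'$. Hence $\sum_j\langle C_j,jB_j\rangle=1/\log4$, which implies $\sum_j|C_j|^2\ge c$. By Lemma \ref{l:ofbm}(iv), there is a $\U$-measurable $v_1\aP1$ with
\[
\E[e^{\ii uV_1}\mid\U]=e^{-u^2v_1/2}+\oP(1).
\]

Now condition on $\F$. Since $a\ge\ell$, the $\xi_i$ are independent, and $\theta_{j,1}(i)$ is independent of $\theta_{j,2}(i)$. By \eqref{e:noise}, linear forms in $\mathbf z$ with unit coefficient vector have bounded fourth moments. Thus $\xi_i$ is centered and
\[
\E[\xi_i^4\mid\F]\le\OP(1)\,(1+|\eta(i)|^4)
\]
uniformly in $i$, where $\eta(i)=(\eta_{j,\alpha}(i))_{j,\alpha}$. By stationarity, $\E[\xi_i^2\mid\F]$ is the same quadratic polynomial in $\eta(i)$ for all $i$, with $\U$-measurable $\OP(1)$ coefficients. By Lemma \ref{l:ofbm}(ii), its average over $i$ is $v_2+\oP(1)$ for some $\U$-measurable $v_2=\OP(1)$. Lyapunov's theorem gives
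\[
\E[e^{\ii uV_2}\mid\F]=e^{-u^2v_2/2}+\oP(1).
\]
Both approximations are locally uniform in $u$, and $V_1$ is $\F$-measurable. Conditioning first on $\F$ and then on $\U$ proves the Gaussian limit, conditionally on $\U$, with $\sigma_n^2=v_1+v_2$.

The same argument applies jointly to the $k_0$ groups. They share the same coefficients and, asymptotically, the same $v_1$ and $v_2$. Their terms $V_2$ are independent given $\F$, and their terms $V_1$ are asymptotically independent given $\U$ by Lemma \ref{l:ofbm}(iv). The standardized group estimates are thus asymptotically i.i.d.\ standard Gaussian, which gives the Student limit.

Finally, let $Z''=0$ and $\ell\le n^{1/7}$. Then $\widehat a_q$ is $\U$-measurable, $\widehat a_q\aP a_q$, and $\widehat a_q\ge\ell$ with probability tending to one. As in the proof of Theorem \ref{t:upper}, only boundedly many deterministic scales need be considered. The limits hold conditionally on $\U$ at each of them, and hence at $\widehat a_q$.
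\end{proof}

\section{Auxiliary lemmas}

The first lemma concerns Definition \ref{d:fit}, which is unaffected when $y$ is multiplied by a positive number.

\begin{lemma}\label{l:fit}
Let $k\ge1$, $\lambda=4^{\Lambda_k}$ and $N\to\infty$. Suppose that
\begin{equation}\label{e:form}
y_j=C_*\lambda^j+g_j+\varepsilon_j,\qquad |C_*|\aP1,\qquad\varepsilon_j=\OP(N^{-1/2}).
\end{equation}
Here $g$ is a combination, with random vector coefficients, of the sequences $2^{j\nu\cdot h}$ for which $\nu\in\mathcal N_k$ and $\nu\cdot h\le2\Lambda_k-\delta$.
\begin{itemize}
\item[(i)] If $\check\lambda-\lambda=\oP(1)$, then $\widehat\Lambda_k-\Lambda_k=\OP(N^{-1/2})$.
\item[(ii)] If $k$ is a break and $\check h-h=\OP(1/\log n)$, then
\[
\widetilde\Lambda_k-\Lambda_k=\frac1{\log4}\sum_jw_j^{(k)}\frac{\langle C_*,\varepsilon_j\rangle}{\lambda^j|C_*|^2}+\oP(N^{-1/2}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
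In (i), let $Q_0$ be monic of degree $d$, with the numbers $2^{\nu\cdot h}$ that occur in $g$ as roots and its other roots at zero. In (ii), let $Q_0(z)=\prod_{\nu\in\mathcal N_k}(z-2^{\nu\cdot h})$. Each $\nu\in\mathcal N_k$ is a sum of the indicators of two $k$-sets, so at a break it satisfies $\nu\cdot h\le2\Lambda_k-\delta$. In both cases, $Q_0(S)g=0$, $Q_0(\lambda)\ge c$ and $d'=\deg Q_0\le d$.

With probability tending to one, $(\lambda,Q_0)$ is admissible, the admissible pairs are bounded, and they all satisfy $Q(\lambda)\ge c$. By minimality, the residual $\varrho=(S-\widehat x)\widehat Q(S)y$ satisfies
\[
|\varrho|\le|(S-\lambda)Q_0(S)\varepsilon|=\OP(N^{-1/2}).
\]
It has $J-d'\ge d'+1$ entries, so we may apply $Q_0(S)$ to it:
\[
(Q_0(S)\varrho)_0=(\lambda-\widehat x)\widehat Q(\lambda)Q_0(\lambda)\,C_*+\OP(N^{-1/2}).
\]
Hence $\widehat x-\lambda=\OP(N^{-1/2})$ in both cases. This proves (i).

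In (ii), the constraints also give $\widehat Q-Q_0=\oP(1)$. The sequence $g'=\widehat Q(S)g$ is defined for all $j\ge0$ and solves $Q_0(S)g'=0$. The bounds on $\varrho$ and $\widehat x-\lambda$ show that $(S-\widehat x)g'=\OP(N^{-1/2})$ at the first $d'$ indices. By the recurrence, this holds at every fixed index. Write $Q_0(z)=Q_0(\widehat x)+(z-\widehat x)Q_1(z)$. Then
\[
g'=-\frac{Q_1(S)(S-\widehat x)g'}{Q_0(\widehat x)}=\OP(N^{-1/2}),\qquad
\widehat Q(S)^2g=(\widehat Q-Q_0)(S)g'=\oP(N^{-1/2}).
\]
Consequently, for $j=0,1$,
\[
(\widehat Q(S)^2y)_j=\widehat Q(\lambda)^2C_*\lambda^j+(Q_0(S)^2\varepsilon)_j+\oP(N^{-1/2}).
\]
Expanding the logarithms of the two norms gives
\[
(\widetilde\Lambda_k-\Lambda_k)\log4=\frac{\langle C_*,((S-\lambda)Q_0(S)^2\varepsilon)_0\rangle}{\lambda Q_0(\lambda)^2|C_*|^2}+\oP(N^{-1/2}).
\]
This is the claim, because the polynomial \eqref{e:w} equals $(z-1)Q_0(\lambda z)^2/Q_0(\lambda)^2$.
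\end{proof}

The next lemma collects the properties of ofBm that we use.

\begin{lemma}\label{l:ofbm}
Assume (B3), and let $m$ be large enough, depending only on $(r,K,\delta)$. The objects in \eqref{e:eta} have the following properties, uniformly in $a\ge1$.
\begin{itemize}
\item[(i)] $B_j=2^{jH}B2^{jH}$, $\|B\|\le C$ and $B+B^*\ge cI$.
\item[(ii)] The sequence $\eta(i)=(\eta_{j,\alpha}(i))_{j,\alpha}$ is stationary Gaussian, with covariances $O((1+|i-i'|)^{-2})$. The covariance matrix $\Sigma$ of $\eta=(\eta(i))_{i<N}$ has spectrum in $[c,C]$.
\item[(iii)] $\|\Xi_\alpha\|+\|\Xi_\alpha^{-1}\|=\OP(1)$.
\item[(iv)] The covariance of $\mathcal V=\sqrt N(\widehat B_j-B_j)_j$ has spectrum in $[c,C]$. As $N\to\infty$, its characteristic function differs by $o(1)$, locally uniformly, from that of the centered Gaussian law with the same covariance. Up to $\oP(1)$, $\mathcal V$ is a function of $X$ independent of $(\Xi_1,\Xi_2)$. All this holds jointly for $k_0$ consecutive groups of windows of equal size, with cross-covariances tending to zero. If the law of $X$ is fixed and also $a\to\infty$, then $B_j$ converges and $\mathcal V\xrightarrow{d}(\mathcal G_j)_j$, a centered Gaussian vector.
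\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu_a$ be the measure with mass $\psi(t/a)/a$ at each point $t/a$. Its Fourier transform is
\[
\widehat\mu_a(\omega)=6^{-1/2}(1-e^{\ii m\omega})^2\phi_a(\omega),\qquad \phi_a(\omega)=\frac1a\sum_{t=1}^ae^{\ii t\omega/a},
\]
where $|\phi_a|\le1$ and $|\phi_a(\omega)-1|\le|\omega|$. Let $\mu_{i,j,\alpha}$ be the image of $\mu_a$ under $x\mapsto Li+2^j(x+2\alpha-2)$. By self-similarity, the $\eta_{j,\alpha}(i)$ are jointly distributed as the integrals $\int X\,d\mu_{i,j,\alpha}$.

(i) The scaling relation follows from self-similarity and stationarity of increments. Moreover,
\[
m^{-H}\,\frac{B+B^*}2\,m^{-H}=\frac16\int|1-e^{\ii x}|^4\,|\phi_a(x/m)|^2\cos(2x/m)\,f(x)\,dx .
\]
We have $\|f(x)\|\le K\max\{|x|^{-1-2\delta},|x|^{-3+2\delta}\}$. By dominated convergence, the right-hand side tends to $\frac16\int|1-e^{\ii x}|^4f(x)\,dx\ge cI$ as $m\to\infty$, uniformly in $a$ and in the model. Fix $m$ large. The bound on $f$ also gives $\|B\|\le C$.

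(ii) Each covariance has the form $\int e^{\ii L(i-i')\omega}\chi(\omega)f(\omega)\,d\omega$. The function $\chi$ vanishes to fourth order at zero, and it and its derivatives are bounded uniformly in $a$. For $u\le2$, the derivative $(\chi f)^{(u)}$ is therefore $O(|\omega|^{1+2\delta-u})$ at zero and $O(|\omega|^{-1-2\delta})$ at infinity. Two integrations by parts give the stated decay, and hence $\|\Sigma\|\le C$.

For the lower bound, take $u_{i,j,\alpha}\in\mathbb R^r$ and the vector measure $\pi=\sum u_{i,j,\alpha}\mu_{i,j,\alpha}$. Since $f(\omega)\ge c(1+\omega^2)^{-2}I$,
\[
\Var\Big(\sum u_{i,j,\alpha}^*\eta_{j,\alpha}(i)\Big)\ge c\int\frac{|\widehat\pi(\omega)|^2}{(1+\omega^2)^2}\,d\omega
\ge c\sum_{x\in\mathbb Z}\Big|\int\varphi(\cdot-x)\,d\pi\Big|^2 .
\]
Here $\varphi\ge0$ is smooth, supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. The last step follows by duality, because $\sum_xc_x\varphi(\cdot-x)$ has squared Sobolev $W^{2,2}$ norm at most $C\sum_x|c_x|^2$.

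The support of $\mu_{i,j,\alpha}$ has right endpoint $Li+2^j(2m+2\alpha-1)$, and these are distinct integers. Keep only these values of $x$. The map from the $u_{i,j,\alpha}$ to the corresponding integrals is block diagonal in $i$. Ordered by endpoints, each block is triangular and of fixed size. Its entries are bounded, and its diagonal entries are at least $6^{-1/2}2^{-J-1}$. So the map has a bounded inverse, and $\Sigma\ge cI$.

(iii) The columns of $b^{-H-1/2}U_\alpha^X$ are distributed as $\int X(x+i)\,\mu_b(dx)$, $0\le i<r$. A linear form in them, with coefficients $u_i\in\mathbb R^r$, has variance at most $C\sum|u_i|^2$ and at least
\[
c\int_{1/(2m)}^{1/m}\Big|\sum_{i<r}u_ie^{\ii i\omega}\Big|^2d\omega\ge c\sum|u_i|^2 .
\]
Since $b\asymp n$, the matrix $\Xi_\alpha$ is tight and has a uniformly bounded density. Singular matrices form a closed set of measure zero, so $\Xi_\alpha^{-1}$ is tight too.

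(iv) The linear form in $\mathcal V$ with bounded coefficients $C_j$ equals $\eta^*\Omega\eta-\E\eta^*\Omega\eta$, where $\Omega$ is symmetric, $\|\Omega\|=O(N^{-1/2})$ and $|\Omega|^2=\frac12\sum|C_j|^2$. It is a sum of independent centered $\chi_1^2$ variables weighted by the eigenvalues of $\Sigma^{1/2}\Omega\Sigma^{1/2}$. By (ii), these eigenvalues are $O(N^{-1/2})$, and their sum of squares is comparable to $\sum|C_j|^2$. This proves the first two claims.

Let $\eta'=\E[\eta\mid\Xi_1,\Xi_2]$. Its covariance is dominated by $\Sigma$ and has rank at most $2r^2$, so $\E|\eta'|^2\le C$. The vector $\eta-\eta'$ is independent of $(\Xi_1,\Xi_2)$, and its covariance is also dominated by $\Sigma$. Replacing $\eta$ by $\eta-\eta'$ therefore changes the quadratic form by $\OP(N^{-1/2})$.

The same reasoning applies to linear forms over several groups. By (ii) and Isserlis' formula, the cross-covariances of two groups are bounded by $CN^{-1}\sum_{u\ge1}u\cdot u^{-4}=O(1/N)$. Finally, $\phi_a$ converges pointwise as $a\to\infty$. For a fixed law of $X$, the covariances of $\eta$ then converge at each lag. By (ii), so does the covariance of $\mathcal V$.
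\end{proof}

The last lemma is used for the lower bound.

\begin{lemma}\label{l:tv}
Let $1<\gamma<3$ and $\vartheta=\max\{\gamma-2,0\}$. Let $X_0,X_1$ be scalar centered Gaussian processes with the covariance in (B3), and with spectral densities $f_0=|\omega|^{-\gamma}$ and $f_1=(1+\chi)f_0$, where $\chi$ is even and bounded. Their laws on $\{1,\dots,n\}$ satisfy, for every real $z$,
\[
\TV(X_0,X_1)^2\le Cn\int\chi(\omega)^2\big(1+|n\omega|^{-\vartheta}\big)\,d\omega,\qquad
\TV(X_0,X_0+z)\le C|z| .
\]
\end{lemma}

\begin{proof}
Let $\mathcal E\subset L^2(f_0)$ be the space of functions $u(\omega)=\sum_{t=1}^nu_t(e^{\ii t\omega}-1)$. In a suitable orthonormal basis $(e_i)$ of $\mathcal E$, the matrix in \eqref{e:TV} has entries $\int\chi e_i\overline{e_{i'}}f_0$. By Bessel's inequality, its squared Frobenius norm is at most $\int\chi^2\mathcal Kf_0$, where
\[
\mathcal K(\omega)=\sum_i|e_i(\omega)|^2=\sup\{|u(\omega)|^2:u\in\mathcal E,\ \|u\|_{L^2(f_0)}=1\}.
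\]
Choose a Schwartz function $\Upsilon$ with $\int\Upsilon(y)e^{-\ii sy}dy=1$ for $s\in[0,1]$. Every $u\in\mathcal E$ satisfies $u(\omega)=\int u(x)\,n\Upsilon(n(\omega-x))\,dx$. If $u$ has norm one, the Cauchy--Schwarz inequality gives
\[
|u(\omega)|^2+n^{-2}|u'(\omega)|^2\le Cn\,(|\omega|+1/n)^\gamma .
\]
Hence $\mathcal Kf_0\le Cn$ for $|\omega|\ge1/n$. For $|\omega|<1/n$, the bound on $u'$ and $u(0)=0$ give $\mathcal Kf_0\le Cn|n\omega|^{2-\gamma}$. This proves the first inequality.

For the second, let $g$ be smooth and compactly supported, with $g(0)=0$ and $g=1$ on $[1,n]$, and such that $g'$ is the difference of two translates of a fixed function. Then $|\widehat g(\omega)|\le C|\omega|^{-1}(1+|\omega|)^{-2}$, so $\int|\widehat g|^2/f_0\le C$. By Fourier inversion,
\[
\Big|\sum_tu_t\Big|=\Big|\sum_tu_t\big(g(t)-g(0)\big)\Big|\le C\|u\|_{L^2(f_0)} .
\]
If $\Sigma_0$ is the covariance matrix of $X_0$, this says that $|\Sigma_0^{-1/2}\mathbf 1|\le C$. Pinsker's inequality gives the claim.
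\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abry, P., Boniece, B.\,C., Didier, G.\ and Wendt, H.\ (2023). Wavelet eigenvalue regression in high dimensions. \emph{Stat.\ Inference Stoch.\ Process.} 26(1). arXiv:2108.03770.

Abry, P., Boniece, B.\,C., Didier, G.\ and Wendt, H.\ (2024a). On high-dimensional wavelet eigenanalysis. \emph{Ann.\ Appl.\ Probab.} 34, 5287--5350.

Abry, P.\ and Didier, G.\ (2018a). Wavelet estimation for operator fractional Brownian motion. \emph{Bernoulli} 24, 895--928.

Abry, P.\ and Didier, G.\ (2018b). Wavelet eigenvalue regression for $n$-variate operator fractional Brownian motion. \emph{J.\ Multivariate Anal.} 168, 75--104.

Abry, P., Didier, G., Orejola, O.\ and Wendt, H.\ (2024b). On the empirical spectral distribution of large wavelet random matrices based on mixed-Gaussian fractional measurements in moderately high dimensions. arXiv:2401.02815.

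Ammon, D., Hartl, T.\ and Tschernig, R.\ (2026). Estimation and model selection in factor models with long memory. arXiv:2611.22289.

Didier, G.\ and Pipiras, V.\ (2011). Integral representations and properties of operator fractional Brownian motions. \emph{Bernoulli} 17, 1--33.

Fan, J.\ and Liao, Y.\ (2019). Learning latent factors from diversified projections and its applications to over-estimated and weak factors. arXiv:1908.01252.

Giraitis, L., Robinson, P.\,M.\ and Samarov, A.\ (1997). Rate optimal semiparametric estimation of the memory parameter of the Gaussian time series with long-range dependence. \emph{J.\ Time Ser.\ Anal.} 18, 49--60.

Gloter, A.\ and Hoffmann, M.\ (2007). Estimation of the Hurst parameter from discrete noisy data. \emph{Ann.\ Statist.} 35, 1947--1974.

Ibragimov, R.\ and M\"uller, U.\,K.\ (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{J.\ Bus.\ Econom.\ Statist.} 28, 453--468.

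Istas, J.\ and Lang, G.\ (1997). Quadratic variations and estimation of the local H\"older index of a Gaussian process. \emph{Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.} 33, 407--436.

Lam, C.\ and Yao, Q.\ (2012). Factor modeling for high-dimensional time series: inference for the number of factors. \emph{Ann.\ Statist.} 40, 694--726.

Lucas, C.-G., Didier, G., Wendt, H.\ and Abry, P.\ (2023). Multivariate selfsimilarity: multiscale eigen-structures for selfsimilarity parameter estimation. arXiv:2311.03247.

Lyu, Z.\ and Yuan, M.\ (2025). Weak factor analysis via temporally weighted PCA. arXiv:2508.15675.

Szymanski, G.\ (2022). Optimal estimation of the rough Hurst parameter in additive noise. arXiv:2205.13035.

Vershynin, R.\ (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

Yata, K.\ and Aoshima, M.\ (2010). Effective PCA for high-dimension, low-sample-size data with singular value decomposition of cross data matrix. \emph{J.\ Multivariate Anal.} 101, 2060--2077.

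\endgroup
\end{document}
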